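\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title[The astronaut problem]{The astronaut problem:\\ optimal median and near-optimal mean\\ rendezvous times on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}

\begin{document}


\begin{abstract}
We study Alpern's astronaut problem, where two players with unit speed and no common frame of reference try to come within distance $r$ of each other on the unit sphere. As $r\to0$, we prove that the least median meeting time is asymptotic to $\pi^2/(4r)$, whether or not the players must use the same strategy, and we determine likewise every quantile below $0.51$. For the least expected time we do not find the exact constant. We place it between $2.467/r$ and $2.782/r$ if the players either have distinct roles or agree on left and right; in particular, it is not optimal for one of them to wait.
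\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is to obtain sharp asymptotic results for one of the two questions from which the theory of rendezvous search originated. Both were asked by Alpern in 1976 (see \cite{Alp02} for the history and \cite{Alp95,AlpGal} for the general theory). One is the telephone problem, where two players look for each other among $n$ unlabelled locations. The other, which appears again in the list of open problems \cite{Alp13}, is the {\it astronaut problem}.

Two astronauts land at independent random points of a featureless spherical planet, whose radius we take to be $1$. They walk with speed at most $1$, and they see each other when their distance is at most $r$, a small number. The planet has no poles and no landmarks, so they cannot agree on a meeting point or on a direction. How should they move in order to meet as soon as possible? The problem is called {\it asymmetric} if they may be given different instructions, and {\it symmetric} if they must follow the same instructions, each with a private source of randomness. The original criterion is the expectation of the meeting time $\tau$. A second standard criterion is the probability of meeting before a deadline, which amounts to minimizing a quantile of $\tau$.

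The obvious asymmetric strategy is known as {\it wait for mommy}: one player stands still while the other visits the whole domain. On the sphere it gives a mean and a median which are both asymptotic to $\pi/r$. For the telephone problem this strategy is optimal, as proved by Anderson and Weber \cite{AndWeb}, and the symmetry requirement increases the expected time by a constant factor \cite{DHMR,BPS}. It also lowers the probability of meeting within $\alpha n$ steps, for every $\alpha\in(0,1]$: this follows from the solution of the corresponding deadline problem by Dani, Hayes, Moore and Russell \cite{DHMR}.

Exact results on symmetric problems are rare. Weber solved the case of three locations \cite{Web}, while the conjectured answers for many locations \cite{FSR,AWnot}, for the line \cite{Line} and for the circle \cite{Du} have all been disproved recently. Much less is known for the sphere. Upper bounds were obtained by Henrichsen, Parente, Wierman and Zhao; we know their work only through \cite[Section 1.2]{Du} and have not been able to compare constants. We are not aware of matching upper and lower bounds for either criterion, or of a proof that waiting can be improved upon.

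Our starting point is a kinematic inequality of the kind introduced by Koopman \cite{Koo}. New encounters occur at a rate proportional to the relative speed of the players, whose average is at most $4/\pi$. This gives, for all strategies,
\begin{equation}\label{intro1}
\Prob(\tau\le t)\le \frac{2rt}{\pi^2}+O(r^2).
\end{equation}
Equality requires that both astronauts move at full speed, and that they almost never examine the same relative position of their two frames twice. It is not clear that this can go on for a time of order $1/r$. Indeed, the relative positions form a three-dimensional projective space, a simultaneous tour of two great circles examines a thin neighborhood of a plane in this space, and any two planes meet.

Our main result (Theorem \ref{main}) is that \eqref{intro1} is nevertheless asymptotically attained, by a single symmetric strategy, until the probability of meeting reaches $0.51$. Hence the least time $T_\theta$ needed to meet with probability $\theta$ satisfies
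\begin{equation}\label{intro2}
T_\theta\sim\frac{\theta\pi^2}{2r}\qquad(r\to0,\quad 0<\theta<0.51)
\end{equation}
in both the symmetric and the asymmetric problem. This solves asymptotically the astronaut problem for the median, whose optimal value is $\pi^2/(4r)$. In this range, unlike in the telephone problem, symmetry has no cost.

The strategy is as follows. Each astronaut draws a residue $u$ modulo a large prime $p$, and walks along the middle halves of the meridians with longitudes $2\pi uk/p$, in his own coordinates. The sets of relative positions which are examined are then translates of one set by a lattice in a torus. They are essentially disjoint if the slope of this lattice is close to $\sqrt2$, by the same mechanism that makes badly approximable numbers produce good lattice point sets \cite[Chapter 5]{Nie}. The slope depends on the draws of both players, and Weil's bound for exponential sums provides arbitrarily many residues such that {\it every pair} of them gives a good slope. Arithmetic modulo a prime was already used to break symmetry, on circulant graphs, in \cite{DHMR}.

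For the expected time we fall short of the exact constant, and Alpern's question in that form remains open. If $E$ denotes the optimal expected time, we prove
\begin{equation}\label{intro3}
2.4674\ldots=\frac{\pi^2}4\le\liminf_{r\to0}rE\le\limsup_{r\to0}rE\le c_*=2.7816\ldots
\end{equation}
for the asymmetric problem, and also for the symmetric problem if the astronauts agree on left and right. The two constants differ by less than $13\%$, and $c_*<\pi$. In the symmetric case the upper bound needs no randomization at all: two astronauts who follow the same route meet near the axis of the rotation relating their frames. The analogous observation for two robots in the plane is due to Czyzowicz, Gasieniec, Killick and Kranakis \cite{CGKK}. In the remaining case, where the astronauts have neither distinct roles nor a common handedness, \eqref{intro2} still holds, and we obtain \eqref{intro3} with $3.898$ in place of $c_*$.

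The plan of the paper is the following. Section 2 describes the model and proves \eqref{intro1}. Section 3 constructs the strategy which attains this bound. Section 4 deals with the expected time: in 4.1 we reduce the use of a common route to the search for an axis, in 4.2 we build an efficient sweep, in 4.3 we prove \eqref{intro3}, and in 4.4 we find the limits of deterministic strategies. Section 5 treats the expected time for astronauts without a common handedness.

\section{The model: two astronauts on a sphere}

Let $\Sph^2$ be the unit sphere with its geodesic distance $d$, and let $\Gamma$ be the space of $1$-Lipschitz curves $[0,\infty)\to\Sph^2$, with the topology of locally uniform convergence. A curve described only on a bounded time interval is understood to be constant afterwards. Since an astronaut learns nothing before the meeting, a strategy is just a Borel probability measure on $\Gamma$. The data of the problem are
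\begin{itemize}
\item a detection radius $r\in(0,\pi)$, with which we associate $h:=\sin(r/2)$;
\item a group $G$, equal to $SO(3)$ if the astronauts agree on left and right, and to $O(3)$ otherwise.
\end{itemize}
The coordinates of the second astronaut are converted into those of the first by an element $g\in G$, distributed according to the Haar probability measure. If they follow the curves $\gamma$ and $\omega$, each in his own coordinates, they meet at time
\[\tau:=\inf\{t\ge0\,:\,d(\gamma(t),g\omega(t))\le r\}.\]
Given strategies $Q_1$ and $Q_2$, we take $\gamma\sim Q_1$, $\omega\sim Q_2$ and $g$ independent. Statements in which $G$ is not specified hold for both groups.

\begin{definition}
We denote by $P^a(t)$ the supremum of $\Prob(\tau\le t)$, and by $E^a$ the infimum of $\Ex\tau$, over all pairs $(Q_1,Q_2)$. The symmetric values $P^s(t)$ and $E^s$ are defined with the constraint $Q_1=Q_2$, and the deterministic symmetric values $P^d(t)$ and $E^d$ with the constraint that $Q_1=Q_2$ be a Dirac mass. In each case we set $T^\bullet_\theta:=\inf\{t:P^\bullet(t)\ge\theta\}$.
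\end{definition}

Clearly $P^a\ge P^s\ge P^d$ and $E^a\le E^s\le E^d$. The following lemma is a spherical version of Koopman's computation \cite{Koo}. For a constant curve $\omega$ it is the classical bound for the area of a tube, which goes back to Hotelling \cite{Hot}.

\begin{lemma}\label{flux}
For all $\gamma,\omega\in\Gamma$ and $t\ge0$ we have
\[\Prob(\tau\le t)\le h^2+\frac2{\pi^2}\,t\sin r.\]
If at almost every time one of the two velocities vanishes, then $2/\pi^2$ can be replaced by $1/(2\pi)$.
\end{lemma}
\begin{proof}
Set $D(s):=d(\gamma(s),g\omega(s))$. For each $s$, this random variable has density $\frac12\sin$ on $[0,\pi]$. For small $\ve>0$, let $f$ be equal to $1$ on $[0,r]$, to $0$ on $[r+\ve,\pi]$, and affine in between. Since $f\circ D$ is Lipschitz continuous,
\begin{equation}\label{entries}
\mathbf 1_{\tau\le t}\le f(D(0))+\frac1\ve\int_0^t\mathbf 1_{r<D(s)<r+\ve}\,(-D'(s))_+\,ds.
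\end{equation}
Fix a time $s$ at which both curves are differentiable. If $0<D(s)<\pi$, then
\[-D'(s)=|\gamma'(s)|\cos\theta_1+|\omega'(s)|\cos\theta_2,\]
where $\theta_i$ is the angle between the velocity of the $i$-th astronaut and the geodesic leading to the other one. Multiplying $g$ on the left by a rotation about $\gamma(s)$ shifts $\theta_1$ and preserves $\theta_2$ and $D(s)$. Multiplying it on the right by a rotation about $\omega(s)$ shifts $\theta_2$ and preserves $\theta_1$ and $D(s)$. Thus, given $D(s)$, the two angles are independent and uniform.

The function $\nu(a,b):=\Ex(a\cos\theta_1+b\cos\theta_2)_+$ is convex and even in each variable, hence nondecreasing in $a,b\ge0$. We have $\nu(1,0)=1/\pi$. Writing $\theta_1=A+B$ and $\theta_2=A-B$ with $A,B$ independent and uniform, we also find $\nu(1,1)=\Ex|\cos A\cos B|=4/\pi^2$. It remains to take expectations in \eqref{entries} and to let $\ve\to0$.
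\end{proof}

\begin{proposition}\label{lower}
We have
\[P^a(t)\le h^2+\frac{2rt}{\pi^2}\qquad\mbox{and}\qquad E^a\ge(1-h^2)^2\,\frac{\pi^2}{4r}.\]
\end{proposition}
\begin{proof}
Integrate Lemma \ref{flux} against $Q_1\otimes Q_2$, and use $\Ex\tau=\int_0^\infty\Prob(\tau>t)dt$.
\end{proof}

In the same way, astronauts who never move simultaneously need an expected time of at least $(1-h^2)^2\pi/r$. Wait for mommy attains this asymptotically: one astronaut runs along parallels spaced by $2r$, which takes a total time $2\pi/r+O(1)$.

We will represent rotations by unit quaternions. For $q=q_0+q_1\qi+q_2\qj+q_3\qk\in\Sph^3$ we write $\vec q=(q_1,q_2,q_3)$ and $g_qx=qx\bar q$. The uniform measure on $\Sph^3$ induces the Haar measure on $SO(3)$.

\begin{lemma}\label{quat}
For $x\in\Sph^2$, we have $d(x,g_qx)\le r$ if and only if $|\vec q\times x|\le h$.
\end{lemma}
\begin{proof}
If $q=\cos\psi+e\sin\psi$ with $e\in\Sph^2$, then $g_q$ is the rotation of angle $2\psi$ about $e$. Hence $|x-g_qx|=2|\sin\psi|\,|e\times x|=2|\vec q\times x|$. The chord of an arc of length $r$ has length $2h$.
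\end{proof}

\section{Optimal strategies for a deadline}

In this section we show that the first inequality of Proposition \ref{lower} is sharp. We set $\kappa:=0.51$, we write $\|y\|$ for the distance from $y\in\R$ to $\Z$, and we denote by
\[x_\alpha(\lambda):=(\cos\lambda\cos\alpha,\cos\lambda\sin\alpha,\sin\lambda)\]
the point of longitude $\alpha$ and latitude $\lambda$. We say that the astronauts perform the {\it pass} $(\alpha,\beta)$ if they are at $x_\alpha(\lambda)$ and $x_\beta(\lambda)$, in their respective coordinates, while the common parameter $\lambda$ runs through $[-\pi/4,\pi/4]$ at unit speed, in either direction. A pass lasts $\pi/2$.

On $\Sph^3$ we use the coordinates $(\rho,\xi,\zeta)$ given by
\[q=\sqrt{1-\rho^2}\,e^{\qk\zeta}+\rho\,e^{\qk\xi}\,\qi,\]
so that $\vec q=(\rho\cos\xi,\rho\sin\xi,\sqrt{1-\rho^2}\sin\zeta)$. Under the uniform measure, $\rho^2$, $\xi$ and $\zeta$ are independent and uniform. For $a,b\in\R/\pi\Z$ we define
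\[Z(a,b):=\Big\{q\,:\,\rho|\sin(\xi-a)|\le h,\ \ \sqrt{1-\rho^2}\,|\sin(\zeta-b)|\le\rho|\cos(\xi-a)|\Big\},\]
and $Z_\ve(a,b):=Z(a,b)\cap\{\rho\ge\ve\}$.

\begin{lemma}\label{pass}
If $g=g_q$ with $q\in Z\big(\frac{\alpha+\beta}2,\frac{\alpha-\beta}2\big)$, then the astronauts come within distance $r$ during the pass $(\alpha,\beta)$. Moreover, for fixed $\ve>0$ and small $r$, each set $Z_\ve(a,b)$ has probability at least $(1-3\ve)r/\pi$.
\end{lemma}
\begin{proof}
Suppose first that $\alpha=\beta=0$. We have $Z(0,0)=\{|q_2|\le h,\ |q_3|\le|q_1|\}$ and
\begin{equation}\label{cross}
|\vec q\times x_0(\lambda)|^2=q_2^2+(q_1\sin\lambda-q_3\cos\lambda)^2.
\end{equation}
When $|q_3|\le|q_1|$ the last term vanishes for some $\lambda\in[-\pi/4,\pi/4]$, and Lemma \ref{quat} applies. In general,
\[d\big(x_\alpha(\lambda),g_qx_\beta(\lambda)\big)=d\big(x_0(\lambda),g_{q'}x_0(\lambda)\big),\qquad q':=e^{-\qk\alpha/2}\,q\,e^{\qk\beta/2}.\]
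Since $\qi e^{\qk\beta/2}=e^{-\qk\beta/2}\qi$, the coordinates of $q'$ are $\big(\rho,\xi-\frac{\alpha+\beta}2,\zeta-\frac{\alpha-\beta}2\big)$. This proves the first claim.

For the second one we may take $a=b=0$. The variable $q_2$ has density $\frac2\pi\sqrt{1-y^2}$ on $[-1,1]$. Given $q_2=y$, the vector $(q_0,q_1,q_3)$ is uniform on a sphere of radius $\sqrt{1-y^2}$. Therefore $|q_3|\le|q_1|$ has conditional probability $1/2$, and $|q_1|<\ve$ has conditional probability at most $\ve/\sqrt{1-y^2}$. As $\rho\ge|q_1|$, we obtain
\[\Prob(Z_\ve(0,0))\ge\frac2\pi\int_{-h}^h\Big(\frac12\sqrt{1-y^2}-\ve\Big)dy=\frac r\pi\,(1-2\ve+o(1)).\qedhere\]
\end{proof}

In order to pack these sets we need the following property of $\sqrt2$.

\begin{lemma}\label{dioph}
For every integer $m\ge1$ we have
\[\frac{\kappa}{\sqrt{m^2-\kappa^2}}<\sin\Big(\frac\pi2\|m\sqrt2\|\Big).\]
\end{lemma}
\begin{proof}
For $m=1$ the two sides are $0.592\ldots$ and $0.605\ldots$, and for $m=2$ they are $0.263\ldots$ and $0.266\ldots$. Let $m\ge3$, and let $n$ be the integer nearest to $m\sqrt2$. Then
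\[\|m\sqrt2\|=\frac{|2m^2-n^2|}{m\sqrt2+n}\ge\frac1{2\sqrt2\,m+1/2}\ge\frac1{3m},\]
and we conclude by
\[\frac{m\kappa}{\sqrt{m^2-\kappa^2}}\le\frac{3\kappa}{\sqrt{9-\kappa^2}}<0.52<3\sin\frac\pi{18}\le m\sin\frac\pi{6m}.\qedhere\]
\end{proof}

For a prime $p$ and $\eta>0$, we call a residue $w\in\F_p$ {\it $\eta$-good} if $\|w/p-\sqrt2\|<\eta$ or $\|w/p+\sqrt2\|<\eta$. Here and below residues are represented by integers, and the choice of the representative is irrelevant.

\begin{lemma}\label{disjoint}
For every $\ve\in(0,1)$ there exist $\eta,r_0>0$ with the following property. If $r<r_0$, if $p\le\kappa\pi/r$ is prime and if $w\in\F_p$ is $\eta$-good, then the sets
\[Z_\ve\Big(\frac{\pi n}p,\frac{\pi nw}p\Big),\qquad n\in\F_p,\]
are pairwise disjoint.
\end{lemma}
\begin{proof}
Take $\eta\le1/4$, to be fixed below, and set $\kappa':=(1+\eta)\kappa<1/\sqrt2$. Choose $r_0$ so that, for $r<r_0$, we have $h<\ve$ and $2\arcsin(h/\rho)\le(1+\eta)r/\rho$ for all $\rho\ge\ve$.

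Suppose that a point $(\rho,\xi,\zeta)$ lies in the sets of indices $n\ne n'$, and write $n-n'\equiv\pm m$ with $1\le m\le p/2$. Modulo $\pi$, the angle $\xi$ is within $\arcsin(h/\rho)$ of both $\pi n/p$ and $\pi n'/p$. Hence $\pi m/p\le(1+\eta)r/\rho$, which gives
\[\rho\le\kappa'/m.\]
In particular $m\le1/\ve$ and $\rho<\sqrt{1-\rho^2}$. Next, modulo $\pi$, the angle $\zeta$ is within $\arcsin(\rho/\sqrt{1-\rho^2})$ of both $\pi nw/p$ and $\pi n'w/p$. It follows that
\[\sin\Big(\frac\pi2\Big\|\frac{mw}p\Big\|\Big)\le\frac\rho{\sqrt{1-\rho^2}}\le\frac{\kappa'}{\sqrt{m^2-\kappa'^2}}.\]
On the other hand, $\|mw/p\|\ge\|m\sqrt2\|-m\eta$. Only the finitely many values $m\le1/\ve$ are involved, so this contradicts Lemma \ref{dioph} if $\eta$ is small enough in terms of $\ve$.
\end{proof}

This packing would be enough for the asymmetric problem. For the symmetric one we need many routes, any two of which produce such a packing. We use Weil's bound \cite{Weil} in the following form (see also \cite[Section 4]{Poly}). For every $D$ there is a constant $C_D$ such that, if $p>D$ is prime and $f\in\F_p(X)$ is a nonconstant quotient of polynomials of degree at most $D$, then
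\begin{equation}\label{weil}
\Big|\sum_{x\in\F_p,\ f(x)\ne\infty}\exp\big(2\pi\sqrt{-1}\,f(x)/p\big)\Big|\le C_D\sqrt p.
\end{equation}

\begin{lemma}\label{types}
Let $M\ge2$ and $\eta>0$. For every sufficiently large prime $p$ there exist $u_1,\dots,u_M\in\F_p$ such that, whenever $i\ne j$, we have $u_i\ne\pm u_j$ and both
\[\frac{u_i-u_j}{u_i+u_j}\qquad\mbox{and}\qquad\frac{u_i+u_j}{u_i-u_j}\]
are $\eta$-good.
\end{lemma}
\begin{proof}
For $1\le i<j\le M$ consider the polynomials
\[A_{ij}:=(X+2^i)^2+(X+2^j)^2,\qquad B_{ij}:=(X+2^i)^2-(X+2^j)^2.\]
The only root of $B_{ij}$ is $-(2^i+2^j)/2$, and $A_{ij}$ has two non-real roots with this real part. The sums $2^i+2^j$ are distinct, so these $N:=M(M-1)$ polynomials are pairwise coprime. If $p$ divides none of their leading coefficients and none of their resultants, they remain nonconstant and pairwise coprime modulo $p$.

Let $f_1,\dots,f_N$ be the fractions $A_{ij}/B_{ij}$ and $B_{ij}/A_{ij}$. Each of them has a pole in $\overline{\F}_p$ at which all the others are regular. Consequently, for a fixed $c\in\Z^N\setminus\{0\}$ and large $p$, the function $\sum_lc_lf_l$ is nonconstant modulo $p$, and \eqref{weil} applies to it with $D=2N$. Discard the at most $2N$ elements $x\in\F_p$ which are roots of one of our polynomials. By Weyl's criterion, the points
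\[\big(f_1(x)/p,\dots,f_N(x)/p\big)\]
given by the remaining $x$ become equidistributed in $(\R/\Z)^N$ as $p\to\infty$. For large $p$, one of them has all its coordinates within less than $\eta$ of $\sqrt2$ modulo $1$. We take $u_i:=(x+2^i)^2$ for the corresponding $x$. Exchanging $i$ and $j$ only changes the signs of the two quotients, which preserves goodness.
\end{proof}

We can now assemble the strategy. The only point left is to order the passes so that little time is spent between them, for all the routes at once.

\begin{proposition}\label{strategy}
Let $\delta>0$. For every sufficiently small $r$ there is a finitely supported strategy $Q$ such that, if both astronauts use $Q$,
\[\Prob(\tau\le t)\ge\frac{2rt}{\pi^2}-\delta\qquad\mbox{for all }t\le\frac{\kappa\pi^2}{2r}.\]
\end{proposition}
\begin{proof}
Fix an integer $M\ge4$, set $\ve:=1/M$, and let $\eta$ be given by Lemma \ref{disjoint}. Let $p$ be the largest prime not exceeding $\kappa\pi/r$. By the prime number theorem $p\sim\kappa\pi/r$, so for small $r$ Lemma \ref{types} provides residues $u_1,\dots,u_M$.

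Divide $(\R/\Z)^M$ into $M^M$ cubes of side $\ve$, and assign each $k\in\F_p$ to the cube containing $(u_1k/p,\dots,u_Mk/p)$. List the elements of $\F_p$ as $k_1,\dots,k_p$, one cube after another. The curve $\gamma_i$ runs, for $l=1,\dots,p$, along the meridian of longitude $2\pi u_ik_l/p$ between the latitudes $\pm\pi/4$, alternately northwards and southwards. It goes from one meridian to the next along a parallel. To this transfer we allot a time exactly $2\pi\ve$ if $k_l$ and $k_{l+1}$ are in the same cube, and exactly $\pi$ otherwise. These times suffice and do not depend on $i$. Hence the $M$ curves are synchronized, and the first $L$ passes are over by the time
\begin{equation}\label{timetable}
\frac\pi2(1+4\ve)L+\pi M^M.
\end{equation}
Let $Q$ be the law of $\gamma_i$ for a uniform index $i\in\{1,\dots,M\}$.

With probability $1-\ve$ the astronauts draw indices $i\ne j$. Suppose first that $g=g_q$ is a rotation. By Lemma \ref{pass}, the pass associated with $k$ is successful when $q$ belongs to
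\[Z_\ve\Big(\frac{\pi n}p,\frac{\pi nw}p\Big),\qquad\mbox{where}\quad n=(u_i+u_j)k,\quad w=\frac{u_i-u_j}{u_i+u_j}.\]
Distinct values of $k$ give distinct values of $n$, so these sets are disjoint by Lemma \ref{disjoint}. If $g$ reverses orientation, write $g=g_qS$, where $S$ is the reflection such that $Sx_\beta=x_{-\beta}$. The same argument then applies with $-u_j$ in place of $u_j$. In both cases, the conditional probability of meeting by the end of the first $L$ passes is at least $(1-3\ve)Lr/\pi$.

For $t\le\kappa\pi^2/(2r)$ we have $2t/\pi\le(1+o(1))p$. By \eqref{timetable}, the number of passes completed at time $t$ is then at least $2t/(\pi(1+4\ve))-o(1/r)$. We conclude that
\[\Prob(\tau\le t)\ge\frac{(1-\ve)(1-3\ve)}{1+4\ve}\cdot\frac{2rt}{\pi^2}-o(1)\]
uniformly in this range of $t$, and it is enough to choose $M$ large.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be either $SO(3)$ or $O(3)$. As $r\to0$ we have, uniformly for $0\le t\le0.51\,\pi^2/(2r)$,
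\[P^a(t)=\frac{2rt}{\pi^2}+o(1),\qquad P^s(t)=\frac{2rt}{\pi^2}+o(1),\]
and one symmetric strategy, depending only on $r$, attains these asymptotics for all such $t$. Consequently, for every $\theta\in(0,0.51)$,
\[\lim_{r\to0}rT^a_\theta=\lim_{r\to0}rT^s_\theta=\frac{\theta\pi^2}2.\]
In particular, the least median meeting time is asymptotic to $\pi^2/(4r)$.
\end{theorem}
\begin{proof}
Combine Propositions \ref{lower} and \ref{strategy}, letting $\delta$ tend to $0$ sufficiently slowly with $r$.
\end{proof}

\section{Analysis of the expected meeting time}

The strategy of the previous section leaves about half of the relative positions unexamined. For the expected time we use a different one, which is slightly slower at the beginning but examines all of them. In this section we take $G=SO(3)$.

\subsection{The axis and its effective size}
Set $\sigma:=|\vec q|$ and $e:=\vec q/\sigma$, so that $\pm e$ are the ends of the axis of $g_q$. The point $e$ is uniform on $\Sph^2$ and independent of $\sigma$, and
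\begin{equation}\label{lawsigma}
\sigma=\sin\psi,\quad\mbox{where $\psi$ has density $\tfrac4\pi\sin^2\psi$ on $[0,\pi/2]$}.
\end{equation}
In particular $\Ex\sigma=8/(3\pi)$ and $\Ex\sigma^{-2}=2$. The function $\Phi(s):=\Ex\min\{1,s/\sigma\}$ equals $1$ for $s\ge1$, and a direct integration gives
\[\Phi(s)=\frac2\pi\Big(\arcsin s+s\sqrt{1-s^2}\Big)\qquad\mbox{for }0\le s\le1.\]

\begin{lemma}\label{axis}
Suppose that both astronauts follow the same curve $\gamma$. If $\sigma\le h$ then $\tau=0$. Otherwise, $\tau$ is the first time at which $\gamma$ is within distance $\arcsin(h/\sigma)$ of $\{e,-e\}$, and this radius is at least $r/(2\sigma)$.
\end{lemma}
\begin{proof}
By Lemma \ref{quat}, the meeting condition is $\sigma|e\times\gamma(t)|\le h$. The convexity of $\arcsin$ on $[0,1]$ gives $\arcsin(h/\sigma)\ge(\arcsin h)/\sigma=r/(2\sigma)$.
\end{proof}

We thus have to search a hemisphere for a motionless target, whose size is unknown.

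\subsection{A sweep by successive refinements}
Large targets are best found with widely spaced parallels, so we start with a coarse family and halve its spacing repeatedly. In view of Section 5, we let the region to be searched be either the northern hemisphere or the whole sphere. We call $A$ its area, $I$ its closed interval of latitudes, and $\mu(\lambda)$ the fraction of its area lying north of latitude $\lambda$.

Given a curve and a number $\ell\in(0,1)$, we denote by $T(\lambda,\sigma)$ the first time at which the curve has run through an entire parallel whose latitude is within $\ell/(2\sigma)$ of $\lambda$. Poles count as parallels. We also set
\[\Psi(\sigma):=\frac12\sum_{k\ge1}2^{-k}\Big(1-\frac{2^{-k}}\sigma\Big)_+,\]
which is a bounded continuous function on $(0,1]$.

\begin{lemma}\label{sweep}
For every integer $K\ge1$ there is a constant $C_K$ with the following property. For every $\ell\in(0,1)$ there is a random curve in $\Gamma$, of duration at most $A/\ell+C_K$, such that for all $\lambda\in I$ and $\sigma\in(0,1]$ the time $T(\lambda,\sigma)$ is at most this duration and
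\[\Ex\,T(\lambda,\sigma)\le\frac A\ell\Big[2^{-K}+(1+\mu(\lambda))\Psi(\sigma)\Big]+C_K.\]
\end{lemma}
\begin{proof}
Let $U$ be uniform on $[0,2^K)$, and set $\lambda_j:=(j+U)\ell$ for $j\in\Z$. The {\it level} of $j$ is the largest $k\le K$ such that $2^k$ divides $j$. The curve first runs through the two parallels corresponding to the endpoints of $I$. Then, for $k=K,K-1,\dots,0$, it performs stage $k$: starting from the north pole, it runs through the parallels $\lambda_j\in I$ of level $k$, from north to south, and goes back to the pole. All transfers are made along one meridian, and they take at most $2\pi$ per stage.

The latitudes of level $k$ form an arithmetic progression, whose step $\Delta$ equals $2^{k+1}\ell$ if $k<K$ and $2^K\ell$ if $k=K$. By comparison of $\sum2\pi\cos\lambda_j$ with an integral, the parallels of this level lying north of $\lambda$ have total length $A\mu(\lambda)/\Delta+O(1)$. Hence stage $k$ ends by the time $2^{-k}A/\ell+O_K(1)$, and a parallel $\lambda_j$ of level $k<K$ is completed by the time
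\begin{equation}\label{stage}
\frac A\ell\,2^{-k-1}(1+\mu(\lambda_j))+O_K(1).
\end{equation}

Fix $\lambda$ and $\sigma$. Let $k^*$ be the largest $k\le K$ such that $|\lambda_j-\lambda|\le\ell/(2\sigma)$ for some $j\in2^k\Z$. Since $\sigma\le1$ we have $k^*\ge0$, and
\[\Prob(k^*\ge k)=a_k:=\min\{1,2^{-k}/\sigma\}\qquad\mbox{for }0\le k\le K.\]
Take $j\in2^{k^*}\Z$ with $\lambda_j$ closest to $\lambda$, so that $|\lambda_j-\lambda|\le2^K\ell$. If $\lambda_j\notin I$, then an endpoint of $I$ is even closer to $\lambda$, and $T=O(1)$. Suppose $\lambda_j\in I$. If $k^*=K$, then $T\le2^{-K}A/\ell+O_K(1)$. If $k^*<K$, then $j$ has level exactly $k^*$, and $T$ is bounded by \eqref{stage} with $k=k^*$, where $\mu(\lambda_j)=\mu(\lambda)+O_K(\ell)$. The result follows, because $a_0=1$ and
\[\sum_{k\ge0}2^{-k-1}(a_k-a_{k+1})=\frac12\sum_{k\ge1}2^{-k}(1-a_k)=\Psi(\sigma).\qedhere\]
\end{proof}

\subsection{A common route is faster than waiting}
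With $\sigma$ distributed as in \eqref{lawsigma}, we define
\begin{equation}\label{cstar}
\begin{aligned}
c_*:=3\pi\,\Ex\Psi(\sigma)&=\frac{3\pi}2\sum_{k\ge1}2^{-k}\big(1-\Phi(2^{-k})\big)\\
&=3\sum_{k\ge1}2^{-k}\Big(\arccos2^{-k}-2^{-k}\sqrt{1-4^{-k}}\Big)=2.7816\ldots
\end{aligned}
\end{equation}
To five decimal places, the first four terms of the last sum are $0.30709$, $0.26901$, $0.16518$ and $0.09037$, and the others add up to $0.09557$.

\begin{theorem}\label{mean}
Let $G=SO(3)$. As $r\to0$,
\[\frac{\pi^2/4-o(1)}r\le E^a\le E^s\le E^d\le\frac{c_*+o(1)}r.\]
The route which gives the upper bound also guarantees $\tau\le(2\pi+o(1))/r$ for every $g\in G$.
\end{theorem}
\begin{proof}
The lower bound is in Proposition \ref{lower}. For the upper bound, apply Lemma \ref{sweep} to the northern hemisphere with $\ell=r$, and let both astronauts follow the same realization of the curve. If $\lambda$ is the latitude of the northern end of the axis, Lemma \ref{axis} gives $\tau\le T(\lambda,\sigma)\le2\pi/r+C_K$. The variable $\mu(\lambda)$ is uniform on $[0,1]$ and independent of $\sigma$. Averaging over $g$ and over the curve, we get
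\[\Ex\tau\le\frac{2\pi}r\Big[2^{-K}+\frac32\,\Ex\Psi(\sigma)\Big]+C_K=\frac{c_*+2\pi2^{-K}}r+C_K.\]
Some realization of the curve does at least as well as this average. We conclude by letting $K\to\infty$ sufficiently slowly as $r\to0$.
\end{proof}

\subsection{The limits of deterministic strategies}
For a common deterministic route, the deadline problem can be solved for all deadlines. This also shows that the constant $c_*$ is within $5\%$ of the best one in this class.

\begin{proposition}\label{determ}
Let $G=SO(3)$. For every $s>0$ we have $P^d(2\pi s/r)\to\Phi(s)$ as $r\to0$. Moreover, $\liminf_{r\to0}rE^d\ge8/3$.
\end{proposition}
\begin{proof}
Condition on $\sigma>h$ and set $R:=\arcsin(h/\sigma)$. We apply Lemma \ref{flux}, with radius $R$ and a constant second curve, to each of the points $\pm e$. By Lemma \ref{axis},
\[\Prob(\tau\le t\mid\sigma)\le1-\cos R+\frac{t\sin R}\pi\le\frac{h^2}{\sigma^2}+\frac{rt}{2\pi\sigma}.\]
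The last expression is also an upper bound when $\sigma\le h$. Hence $\Prob(\tau\le t)\le\Phi(rt/(2\pi))+2h^2$ for every common route. Since $\int_0^1(1-\Phi)=\frac12\Ex\sigma=4/(3\pi)$, integration over $t\le2\pi/r$ gives the bound on $E^d$.

Conversely, take $0<s'<s$ and $\ell=r/s'$. Consider a route which runs through the equator, the north pole, and the northern parallels with latitudes in $(U+\Z)\ell$, where $U$ is uniform on $[0,1)$. It lasts $2\pi s'/r+O(1)$, and it succeeds with probability at least $\Ex\min\{1,r/(\sigma\ell)\}=\Phi(s')$. We fix a value of $U$ which does at least as well, and let $r\to0$ and then $s'\to s$.
\end{proof}

\begin{remark}
We have $\Phi(s)<4s/\pi$ for all $s>0$, so randomization is necessary for the symmetric strategy of Theorem \ref{main}. For instance, $rT^d_{1/2}\to2\pi\Phi^{-1}(1/2)=2.538\ldots$, whereas $rT^s_{1/2}\to2.467\ldots$.
\end{remark}

\section{Astronauts without a common handedness}

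Theorem \ref{main} covers the group $O(3)$, but the argument of Section 4 does not, since almost every orientation-reversing isometry of the sphere has no fixed point. If the astronauts have distinct roles we can create one, by making the position of the second a contracting function of the position of the first. This is related to the description of the great circle fibrations of $\Sph^3$ by contractions of $\Sph^2$, due to Gluck and Warner \cite{GluWar}.

Fix an integer $n\ge1$, set $b:=1+4/n$, and define $\chi:\Sph^2\to\R$ by
\[\chi(x_\alpha(\lambda)):=\frac{\cos\lambda}b\;\mathrm{dist}\Big(\alpha,\frac{2\pi}n\Z\Big).\]
This function is continuous, and smooth outside finitely many meridians. In the frame (east, north), its gradient is $(\pm1/b,\chi_2)$ with $|\chi_2|\le\pi/(nb)$. Its Lipschitz constant is therefore at most $(1+\pi/n)/b<1$. We also fix a great circle $c:\R\to\Sph^2$, parametrized by arc length.

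\begin{lemma}\label{fixed}
For every $g\in G$ the equation $s=\chi(gc(s))$ has a unique solution $s^*$. The unit tangent vector $(x,v):=(gc(s^*),gc'(s^*))$ has density $1-\nabla\chi(x)\cdot v$ with respect to the uniform measure on unit tangent vectors.
\end{lemma}
\begin{proof}
The first claim is the contraction principle. The vector $(gc(0),gc'(0))$ is uniform, and it is obtained by sliding $(x,v)$ along its great circle by the length $-\chi(x)$. A uniform tangent vector consists of a uniform oriented great circle $\tilde c$ and a uniform point on it. On each such circle the sliding map is $s\mapsto s-\chi(\tilde c(s))$. This is a bi-Lipschitz bijection of $\R/2\pi\Z$, whose derivative is $1-\nabla\chi\cdot\tilde c\,'$ wherever $\chi$ is differentiable. A change of variable on each circle gives the result.
\end{proof}

\begin{theorem}\label{asym}
Let $G=O(3)$. Then $\limsup_{r\to0}rE^a\le c_*$.
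\end{theorem}
\begin{proof}
Fix $n$ and $K$. The first astronaut follows the curve $\gamma$ given by Lemma \ref{sweep} for the whole sphere and $\ell=2r/b$, so that $A/\ell=2\pi b/r$. The second follows $c(\chi(\gamma(t)))$. After the sweep they play wait for mommy, which ensures $\tau=O(1/r)$ in all cases. As before, it is enough to bound the average of $\tau$ over both $g$ and $\gamma$.

Let $(x,v)$ be as in Lemma \ref{fixed}. Almost surely $x=x_\alpha(\lambda)$ is not a pole and $\chi$ is smooth near $x$. For small $z=(z_1,z_2)$, let $y(z)$ be the point of longitude $\alpha+z_1/\cos\lambda$ and latitude $\lambda+z_2$. Since $gc(\chi(x))=x$, we have, in the frame (east, north) at $x$,
\[d\big(y(z),gc(\chi(y(z)))\big)=|Bz|+o(|z|),\qquad Bz:=z-(\nabla\chi(x)\cdot z)\,v.\]
Here $\det B=1-\nabla\chi(x)\cdot v>0$ and $|B(0,1)|\le1+\pi/n$. Therefore
\[\sigma_n:=\frac{\det B}{(1+\pi/n)\,|B(1,0)|}\in(0,1].\]
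For fixed $z_2$, the minimum of $|Bz|$ over $z_1$ equals $(1+\pi/n)\sigma_n|z_2|$, and it is attained at some $z_1=O(|z_2|)$. Thus, while the first astronaut runs through a parallel with $|z_2|\le\ell/(2\sigma_n)$, the distance between the two drops to at most $r(1+\pi/n)/b+o(r)$. This is less than $r$ as soon as $r$ is below a threshold depending only on $g$ and $n$, and then $\tau\le T(\lambda,\sigma_n)$. Since $r\tau$ is bounded, Lemma \ref{sweep} and the reverse Fatou lemma give
\begin{equation}\label{fatou}
\limsup_{r\to0}rE^a\le2\pi b\Big[2^{-K}+\Ex\big((1+\mu(\lambda))\Psi(\sigma_n)\big)\Big].
\end{equation}

We now let $n\to\infty$. We have $\nabla\chi(x)=(\pm1,0)+O(1/n)$; call $\phi\in[0,\pi]$ the angle between $v$ and this vector $(\pm1,0)$. By Lemma \ref{fixed}, the pair $(x,\phi)$ has density $1-\cos\phi+O(1/n)$ with respect to the product of the uniform measures. For $\phi\ne0$,
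\[\sigma_n\to\frac{1-\cos\phi}{\sqrt{2-2\cos\phi}}=\sin\frac\phi2.\]
In the limit, $\mu(\lambda)$ is uniform and independent of $\psi:=\phi/2$, which has the law \eqref{lawsigma}. By bounded convergence, the right-hand side of \eqref{fatou} tends to $2\pi2^{-K}+c_*$, and $K$ is arbitrary.
\end{proof}

When the astronauts have neither distinct roles nor a common handedness, we go back to the meridians of Section 3 and use them at full length.

\begin{theorem}\label{symO}
Let $G=O(3)$. Then
\[\limsup_{r\to0}rE^s\le\pi^2\Big(\frac{\pi^2}6-\frac54\Big)=3.897\ldots\]
\end{theorem}
\begin{proof}
Let $p$ be the least prime with $p\ge\pi/r$, and fix an ordering $k_1,\dots,k_p$ of $\F_p$. Time is divided into rounds of length $\pi p$. In each round, an astronaut draws a new uniform $u\in\F_p$ and walks from pole to pole along the meridians of longitudes $2\pi uk_1/p,\dots,2\pi uk_p/p$. Let $u,u'$ be the two draws. We call the round {\it regular} if $u+(\det g)u'\ne0$. This has probability $1-1/p$ for every $g$, so the expected time before the first regular round is $O(1)$.

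Write $g=g_q$ or $g=g_qS$, as in the proof of Proposition \ref{strategy}. On a full meridian the last term of \eqref{cross} always vanishes somewhere. In a regular round, the number $N$ of successful meridians is therefore the number of $j\in\F_p$ such that $\rho|\sin(\xi-\pi j/p)|\le h$. If $\rho\le h$ then $N=p$. Otherwise $2\arcsin(h/\rho)\ge r/\rho\ge\pi/(p\rho)$. Hence $N\ge\min\{p,N_0\}$, where $N_0\ge1$ is the number of integers in the closed interval of length $1/\rho$ centered at $p\xi/\pi$.

For a uniformly random ordering, the expected position of the first of $N$ given elements is $(p+1)/(N+1)$. There is thus an ordering for which
\[\Ex\tau\le\pi p\;\Ex\frac1{N_0+1}+O(1).\]
Given $\rho$, with $m\le1/\rho<m+1$, the variable $N_0$ equals $m+1$ with probability $1/\rho-m$, and $m$ otherwise. Since $\rho$ has density $2\rho$,
\[\begin{aligned}
\Ex\frac1{N_0+1}&=\sum_{m\ge1}\int_{1/(m+1)}^{1/m}\frac{2m+2-1/\rho}{(m+1)(m+2)}\,2\rho\,d\rho\\
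&=\sum_{m\ge1}\frac2{m^2(m+1)(m+2)}=\frac{\pi^2}6-\frac54.
\end{aligned}\]
The claim follows from $p\sim\pi/r$.
\end{proof}

Two questions are left open. The first is the exact behavior of the expected time: we do not know whether $rE^a$ and $rE^s$ converge, nor whether they have the same asymptotics, as the medians do. The second is the range of validity of \eqref{intro2}. The number $0.51$ comes from our choice of passes and from Lemma \ref{dioph}, and we do not claim that it is optimal. The two questions are related, since the lower bound $\pi^2/4$ in \eqref{intro3} can be the limit only if \eqref{intro2} holds for every $\theta<1$.

\end{document}
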